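\documentclass[a4paper,reqno]{article}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gd}{\mathrm{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\UU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On Stretched-Exponential Prethermalization Timescales in the Driven Bose--Hubbard Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Bose--Hubbard model on a $d$-dimensional lattice under a periodic drive of arbitrary fixed amplitude and large frequency $\omega$. We construct an effective Hamiltonian whose Gibbs states, at any temperature and chemical potential, survive for times $\exp(c\,\omega^{\alpha})$ with $\alpha=\frac{d+2}{2d+2}$, uniformly in the volume. We also prove that $\alpha$ is the exact exponent of the golden-rule absorption rate for generic on-site drives. For these drives the exponential law known for spins and fermions therefore fails.
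\end{abstract}

\tableofcontents

\section{Introduction and main results}

A generic many-body system subjected to a periodic force absorbs energy until it forgets its initial temperature. When the frequency $\omega$ of the force is large this takes a very long time, during which the system behaves as if it were governed by a static Hamiltonian. This regime is called \emph{Floquet prethermalization}, and it underlies the use of driving to engineer phases of matter \cite{Eckardt,HMAD}.

For quantum spins and lattice fermions the phenomenon is well understood. The heating time is at least exponential in $\omega$, uniformly in the volume, both in linear response \cite{ADH} and at finite amplitude \cite{ADHH,KMS,MKS}. The theory has been extended to quasi-periodic drives \cite{EHD,GL} and to perturbations of gapped Hamiltonians \cite{YL23}. For static perturbations of a number operator, Gallone \cite{Gallone} recently removed a logarithmic loss from \cite{ADHH}, and obtained dressed operators whose locality does not deteriorate as the perturbation tends to zero.

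These results require perturbations with bounded local terms. They do not cover the Bose--Hubbard model, although it is one of the systems in which slow heating has been measured \cite{RubioAbadal}. The obstruction is a genuine one. If $U$ is the on-site repulsion, moving a boson onto a site that holds about $\omega/U$ others is resonant at first order, and a bound on the energy only limits the density of such sites to $O(\omega^{-2})$. The available arguments for bosons are perturbative, numerical or statistical \cite{BGKD,RubioAbadal,DallaTorre}; see \cite{HMAD} for a review. Rigorous work has concentrated on propagation bounds \cite{SHOE,KS,FLS,YL22,KVS,LRZ} and on equilibrium moment bounds \cite{TK}, neither of which controls the heating rate. To our knowledge, it has remained open whether driven lattice bosons have prethermal states whose lifetime is superpolynomial in $\omega$ uniformly in the volume, and what the corresponding law is.

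We prove that such states exist at every temperature, with lifetime at least $\exp(c\,\omega^\alpha)$, where
\begin{equation}\label{eq:alpha}
\alpha:=\frac{d+2}{2d+2}\,.
\end{equation}
The exponent has a simple heuristic explanation. A quantum of energy $\omega$ can be stored by piling $q\sim\sqrt{\omega/U}$ bosons on one site. Finding them within distance $r$ of that site has a Boltzmann cost of order $q^2/r^d$, and gathering them takes about $qr$ hops. The two costs balance at $r\sim q^{1/(d+1)}$, where both are of order $\omega^\alpha$. Our second theorem shows that this mechanism does operate.

The proof uses the scheme of \cite{Gallone}: the number of normal form steps is fixed in advance, each step receives an equal share of the locality exponent, and the outcome lies in a fixed locality class. Here the fixed class lets us conjugate the effective Hamiltonian by exponential weights in the boson numbers, and so control its Gibbs states. Two further ingredients produce the exponent \eqref{eq:alpha}. One is a cutoff on configurations that changes by at most one under a hop. The other is a norm that records the occupation of each site on a dyadic scale. Estimating the remainder in a Gibbs state, rather than uniformly, is an idea from classical lattice dynamics; see \cite{CM}.

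\paragraph{Notation.}
We write $\langle t\rangle:=1+|t|$, and $\Vert\cdot\Vert_\op$, $\Vert\cdot\Vert_\HS$ for the operator and Hilbert--Schmidt norms. The positive constants $c,C$ may change from line to line. They never depend on the volume, on $\omega$, on $\varepsilon$ or on $t$.

\subsection{Setting and main results}

Let $\Lambda=\mathbb{Z}^d\cap[-L,L]^d$, with the $\ell^1$ distance $|x-y|$. The Hilbert space is the bosonic Fock space over $\Lambda$, with basis labelled by the \emph{configurations} $\sigma\in\mathbb{N}_0^\Lambda$. We put $n_x=a_x^*a_x$, $N(f)=\sum_xf(x)n_x$ and $N_S=\sum_{x\in S}n_x$. All Hamiltonians, states and observables are assumed to commute with $N_\Lambda$, so that they are direct sums of finite matrices.

The Hamiltonian is $H(t)=H_0+V(\omega t)$, where
\begin{align}
H_0&=D-\sum_{\{x,y\}}\big(J_{xy}a_x^*a_y+\mathrm{h.c.}\big),\qquad D=\sum_xu(n_x),\qquad u(q)=\frac U2q(q-1)-\mu q,\label{eq:H0}\\
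V(\vartheta)&=\sum_{\{x,y\}}\big(g_{xy}(\vartheta)a_x^*a_y+\mathrm{h.c.}\big)+\sum_xv_x(\vartheta,n_x).\label{eq:V}
\end{align}
Here $\{x,y\}$ runs over nearest-neighbour bonds, $U>0$ and $\mu\in\mathbb{R}$. The complex functions $g_{xy}$ and the real functions $v_x(\cdot,q)$ are piecewise continuous, $2\pi$-periodic and of zero mean. We assume
\begin{equation}\label{eq:bounds}
|J_{xy}|\le J,\qquad |g_{xy}(\vartheta)|\le g,\qquad |v_x(\vartheta,q)|\le g(1+q).
\end{equation}
We denote the period by $T=2\pi/\omega$ and the propagator from time $0$ to time $t$ by $\UU(t)$.

A \emph{hop} moves one boson along one bond. A \emph{label} is a pair $\gamma=(S,k)$, with $S\subset\Lambda$ connected and $k\ge|S|$ an integer. An \emph{extensive local operator} is an operator with a given decomposition $A=\sum_\gamma A_\gamma$, in which $A_\gamma$ acts on $S$ and only connects configurations that differ by at most $k$ hops inside $S$. It is called self-adjoint if every $A_\gamma$ is. For $\mathbf{j}\in\mathbb{N}_0^S$ let $\chi_{\mathbf j}$ project onto the dyadic box $\{2^{j_x}\le n_x+1<2^{j_x+1}\ \forall x\in S\}$. We set
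\begin{equation}\label{eq:norm}
|A_\gamma|:=\sum_{\mathbf i,\mathbf j\in\mathbb{N}_0^S}\Vert\chi_{\mathbf i}A_\gamma\chi_{\mathbf j}\Vert_\op,\qquad
\Vert A\Vert_\kappa:=\sup_{x\in\Lambda}\sum_{\gamma:\,x\in S}e^{\kappa k}|A_\gamma|,
\end{equation}
with an additional supremum over $t$ when $A$ depends on time. Note that $\Vert A_\gamma\Vert_\op\le|A_\gamma|$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\beta_0>0$. There are $\varepsilon_0,c,C>0$, depending only on $d,U,\mu,J,g,\beta_0$, such that the following holds. For $0<\varepsilon\le\varepsilon_0$ and $\omega\ge1/\varepsilon$ there is a time-independent, self-adjoint, extensive local operator $Z$ such that $H_\eff:=H_0+Z$ and its Gibbs states $\rho_\beta\propto e^{-\beta H_\eff}$ have the properties below, for all $\beta\in[\beta_0,\infty]$ and all $t\in T\mathbb{N}$.
\begin{itemize}
\item[(i)] \emph{Closeness to $H_0$:} $\Vert Z\Vert_2\le C\varepsilon$.
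\item[(ii)] \emph{Occupation numbers:} $\tr\rho_\beta\exp(c\,n_x^{2\alpha})\le C$ for every $x\in\Lambda$.
\item[(iii)] \emph{Slow heating:}
\begin{equation}\label{eq:heating}
\frac1{|\Lambda|}\Big|\tr\rho_\beta\big(\UU(t)^*H_0\,\UU(t)-H_0\big)\Big|\le C\langle t\rangle^{(d+2)^2}e^{-c(\varepsilon\omega)^\alpha}.
\end{equation}
\item[(iv)] \emph{Effective dynamics:} let $\rho$ be a state with $\rho\le R\rho_\beta$ for some $R\ge1$, and let $O$ be supported in a set $X$, with $\Vert O(1+N_X)^{-2}\Vert_\op\le1$. Then
\begin{equation}\label{eq:effective}
\Big|\tr\rho\big(\UU(t)^*O\,\UU(t)-e^{\ii H_\eff t}Oe^{-\ii H_\eff t}\big)\Big|\le C_XR\,\langle t\rangle^{(d+2)^2}e^{-c(\varepsilon\omega)^\alpha},
\end{equation}
where $C_X$ depends also on $|X|$.
\end{itemize}
\end{theorem}

For the second result, let $\rho^0$ be the Gibbs state of $H_0$ at inverse temperature $\beta$. Let $\psi_i$ be an eigenbasis of $H_0$, with energies $E_i$ and Gibbs weights $\pi_i$. For an operator $A$ define
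\begin{equation}\label{eq:spectral}
\nu_A:=\sum_{i,j}\pi_i|\langle\psi_j,A\psi_i\rangle|^2\,\delta_{E_j-E_i},\qquad \Sigma_A(\omega):=\nu_A\big([\omega,\infty)\big).
\end{equation}
Up to factors bounded above and below for $\omega\ge1$, $\Sigma_A(\omega)$ is the golden-rule rate at which quanta are absorbed from the drive $A\cos(\omega't)$, integrated over $\omega'\ge\omega$.

\begin{theorem}\label{thm:sharp}
Let $J_{xy}=J>0$ on every bond and $0<\beta<\infty$. There are $c,C,\omega_0>0$, independent of $L$, such that:
\begin{itemize}
\item[(i)] \emph{Tails:} for $C\le q\le L^{d+1}$,
\[
e^{-Cq^{2\alpha}\log q}\le\tr\rho^0\,\one[n_0=q]\le Ce^{-cq^{2\alpha}}.
\]
\item[(ii)] \emph{Upper bound:} if $A$ is one bond or site term of \eqref{eq:V} at a fixed $\vartheta$, then $\Sigma_A(\omega)\le Ce^{-c\omega^\alpha}$ for $\omega\ge\omega_0$.
\item[(iii)] \emph{Lower bound:} let $A=v(n_0)$, where $v(0),v(1),\dots$ are independent and uniform in $[-1,1]$. With probability at least $0.99$,
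\[\Sigma_A(\omega)\ge e^{-C\omega^\alpha\log\omega}\qquad\text{for all }\ \omega_0\le\omega\le cL^{2d+2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item[(i)] The right-hand sides of \eqref{eq:heating} and \eqref{eq:effective} stay stretched-exponentially small for $t,R\le\exp(c'(\varepsilon\omega)^\alpha)$, with $c'$ small. The choice $\varepsilon=\varepsilon_0$ gives the lifetime announced above. With $\varepsilon=1/\log\omega$ one has $\Vert Z\Vert_2\to0$, at the price of a logarithm in the exponent.
\item[(ii)] No smallness is required of $J$, $g$ or $\beta$, and no decay of correlations is assumed. Thus Theorem \ref{thm:main} applies in both the superfluid and the Mott regimes. The case $\beta=\infty$ refers to the uniform mixture of ground states.
\item[(iii)] For finite $\beta$, Item (i) shows that the relative entropy of $\rho_\beta$ with respect to $\rho^0$ is at most $2C\beta\varepsilon|\Lambda|$. The hypothesis $\rho\le R\rho_\beta$ is nevertheless a real restriction. We prove nothing about extensive quenches, such as starting from a Fock state or from $\rho^0$ itself.
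\item[(iv)] Theorem \ref{thm:sharp} shows that $\alpha$ is optimal within the class \eqref{eq:V} at the level of the golden rule. It does not show that the driven system eventually heats up by an amount of order one. We also do not prove the lower bound for a pure modulation of the hopping.
\end{itemize}
\end{remark}

\subsection{An application: bosons in a modulated optical lattice}

When the depth of an optical lattice is modulated, as in \cite{RubioAbadal}, both the hopping and the repulsion oscillate:
\[
H(t)=-J(\omega t)\sum_{\{x,y\}}(a_x^*a_y+a_y^*a_x)+\frac{U(\omega t)}2\sum_xn_x(n_x-1).
\]
Here $J(\cdot)$ and $U(\cdot)>0$ are continuous and $2\pi$-periodic, with means $\bar J$ and $\bar U$. The new time $s=\bar U^{-1}\int_0^tU(\omega t')\,dt'$ agrees with $t$ on $T\mathbb{N}$. In this time the repulsion is the constant $\bar U$, and the hopping is $\bar UJ/U$, with mean $\bar J$. Adding $-\mu N_\Lambda$ does not affect the evolution of observables, so Theorem \ref{thm:main} applies for any modulation depth. The prethermal Gibbs states last at least until
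\[
\exp(c\,\omega^{3/4})\quad(d=1),\qquad\exp(c\,\omega^{2/3})\quad(d=2),\qquad\exp(c\,\omega^{5/8})\quad(d=3).
\]

\section{Normal form}

Put $p:=2\alpha=1+\frac1{d+1}$ and
\begin{equation}\label{eq:parameters}
n_*:=\lfloor(\varepsilon\omega)^\alpha\rfloor,\qquad M:=n_*^{1/p},\qquad\text{so that}\qquad 1\le M\le n_*\le M^{3/2},\qquad M^2\le\varepsilon\omega.
\end{equation}
After one preliminary step we perform $n_*$ normal form steps. Each removes the time dependence only on \emph{good} configurations, and gains a factor $CM^2/\omega\le C\varepsilon$. The terms left behind act on configurations of Gibbs probability $e^{-cn_*}$. A polynomial light cone, valid out of equilibrium, then shows that only polynomially many of these terms affect a local observable.

Let $\ell$ run over the bonds and the single sites of $\Lambda$, and write
\[
H_0=D+\sum_\ell K^0_\ell,\qquad H(t)=D+\sum_\ell K_\ell(t).
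\]
Each of $K^0_\ell$ and $K_\ell(t)$ commutes with $N_\ell$ and is bounded by $C(1+N_\ell)$. A hat denotes multiplication of these terms by $\one[N_\ell\le M]$, with $D$ left unchanged. This defines $\hat H_0$, $\hat H(t)$ and $\hat V=\hat H-\hat H_0$. The truncated terms carry the label $(\ell,2)$.

\subsection{Occupation numbers in Gibbs states}

Let $\mathcal F$ be the set of functions $f:\Lambda\to\mathbb{N}_0$ with $|f(x)-f(y)|\le|x-y|$. We write $\Vert f\Vert^2=\sum_xf(x)^2$, so that $|\supp f|\le\sum_xf(x)\le\Vert f\Vert^2$. A state $\rho$ is called \emph{$\lambda$-regular} if
\begin{equation}\label{eq:regular}
\tr\rho\,e^{N(f)}\le e^{\lambda\Vert f\Vert^2}\qquad\forall f\in\mathcal F.
\end{equation}

We need two elementary inequalities. The first is of Combes--Thomas type \cite{CT}: for $f\in\mathcal F$, $|s|\le1$ and $A$ extensive local,
\begin{equation}\label{eq:CT}
\Vert e^{sN(f)}Ae^{-sN(f)}-A\Vert_\op\le2|\supp f|\,\Vert A\Vert_1.
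\end{equation}
Indeed, a hop changes $N(f)$ by at most one. Hence $\zeta\mapsto\zeta^{N(f)}A_\gamma\zeta^{-N(f)}$ is a Laurent polynomial of degree at most $k$, of norm $\Vert A_\gamma\Vert_\op$ on the unit circle. By the maximum principle its norm at $\zeta=e^s$ is at most $e^k\Vert A_\gamma\Vert_\op$. Only the terms meeting $\supp f$ contribute to \eqref{eq:CT}.

The second is the energy--entropy balance inequality \cite{Sewell}: in the Gibbs state $\langle\cdot\rangle$ of a Hamiltonian $H'$,
\begin{equation}\label{eq:EEB}
\beta\langle A^*[H',A]\rangle\ge\langle A^*A\rangle\log\frac{\langle A^*A\rangle}{\langle AA^*\rangle}\ge\langle A^*A\rangle-\langle AA^*\rangle.
\end{equation}
This is Jensen's inequality for the measure \eqref{eq:spectral} built from $H'$. That measure has mass $\langle A^*A\rangle$ and first moment $\langle A^*[H',A]\rangle$, and the integral of $e^{-\beta E}$ against it is $\langle AA^*\rangle$.

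\begin{lemma}\label{lem:Gibbs}
There is $\lambda_0>0$, depending only on $d,U,\mu,J,\beta_0$, such that:
\begin{itemize}
\item[(i)] if $Z$ is self-adjoint with $\Vert Z\Vert_1\le1$ and $\beta\in[\beta_0,\infty]$, the Gibbs state of $H_0+Z$ is $\lambda_0$-regular;
\item[(ii)] if $\rho$ is $\lambda$-regular and $G$ is self-adjoint, $e^{\ii G}\rho e^{-\ii G}$ is $(\lambda+4\Vert G\Vert_1)$-regular.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H'=H_0+Z$. All traces below converge, because $D$ grows quadratically in $N_\Lambda$. We may assume $\beta<\infty$, since the remaining case follows by Fatou's lemma.

We first bound the response to a local chemical potential $w:\Lambda\to[0,\infty)$. Let $\langle\cdot\rangle$ be the Gibbs state of $H'-sN(w)$, with $0\le s\le1$, and let $z_x=\langle n_x^2\rangle^{1/2}$. We have
\[
|\langle a_x^*a_y\rangle|\le\tfrac12(z_x+z_y),\qquad
|\langle a_x^*[Z_\gamma,a_x]\rangle|=|\langle a_x^*Z_\gamma a_x\rangle-\langle n_xZ_\gamma\rangle|\le2\Vert Z_\gamma\Vert_\op z_x,
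\]
and the last commutator vanishes unless $x\in S$. Moreover $a_x^*[D,a_x]=-Un_x(n_x-1)+\mu n_x$. Hence \eqref{eq:EEB} with $A=a_x$ gives
\[
Uz_x^2\le\beta_0^{-1}+(C+w(x))z_x+\frac J2\sum_{|y-x|=1}z_y,
\qquad\text{and so}\qquad
z_x\le C(1+w(x))+\frac1{4d}\sum_{|y-x|=1}z_y.
\]
Let $\mathsf A$ be the adjacency matrix of $\Lambda$. The matrix $(1-\mathsf A/4d)^{-1}$ has nonnegative entries and norm at most $2$ on both $\ell^\infty$ and $\ell^2$. Therefore $\sum_xw(x)z_x\le C\sum_x(w(x)+w(x)^2)$. Integrating in $s$, we obtain
\begin{equation}\label{eq:response}
\log\frac{\tr e^{-\beta(H'-N(w))}}{\tr e^{-\beta H'}}\le C\beta\sum_x\big(w(x)+w(x)^2\big).
\end{equation}

Now let $f\in\mathcal F$, $F=N(f)$, and $\Phi(s)=e^{sF/\beta_0}e^{-sH'}$ for $0\le s\le\beta_0$. Then
\[
\Phi'(s)=-A(s)\Phi(s),\qquad A(s)=e^{sF/\beta_0}H'e^{-sF/\beta_0}-F/\beta_0.
\]
The conjugation leaves $D$ unchanged, and multiplies by bounded factors the hopping amplitudes on the bonds meeting $\supp f$. Together with \eqref{eq:CT}, this gives
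\[
\tfrac12\big(A(s)+A(s)^*\big)\ge\tilde H:=H'-N(w)-2|\supp f|,\qquad w=f/\beta_0+C\,\one[\dist(\cdot,\supp f)\le1].
\]
Fix a sector of $N_\Lambda$, and let $\tilde E_1\le\tilde E_2\le\dots$ be the eigenvalues of $\tilde H$ in it. The $j$-th exterior power of $\Phi$ solves a linear equation of the same form, whose generator has real part at least $\tilde E_1+\dots+\tilde E_j$. So the product of the $j$ largest singular values of $\Phi(\beta_0)$ is at most $e^{-\beta_0(\tilde E_1+\dots+\tilde E_j)}$, for every $j$. This weak log-majorization implies $\tr|\Phi(\beta_0)|^{\beta/\beta_0}\le\tr e^{-\beta\tilde H}$; see \cite[Chapter II]{Bhatia}. We sum over the sectors and apply H\"older's inequality for traces:
\[
\tr e^Fe^{-\beta H'}=\tr\Phi(\beta_0)e^{-(\beta-\beta_0)H'}\le\big(\tr e^{-\beta\tilde H}\big)^{\beta_0/\beta}\big(\tr e^{-\beta H'}\big)^{1-\beta_0/\beta}.
\]
Since $\sum_x(w+w^2)\le C\Vert f\Vert^2$, Item \emph{(i)} follows from \eqref{eq:response}.

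For Item \emph{(ii)}, \eqref{eq:CT} and $G=G^*$ give $\Vert e^{F/2}e^{\ii G}e^{-F/2}\Vert_\op\le\exp(2|\supp f|\Vert G\Vert_1)$. Hence $e^{-\ii G}e^Fe^{\ii G}\le\exp(4\Vert f\Vert^2\Vert G\Vert_1)\,e^F$.
\end{proof}

From now on $\lambda_*:=\lambda_0+4$, and \emph{regular} means $\lambda_*$-regular. This constant is fixed before $\varepsilon_0$. We measure how crowded a configuration is on a set $S$ by
\begin{equation}\label{eq:b}
b_S(\sigma):=\max_{f\in\mathcal F}\Big(\sum_{x\in S}f(x)\sigma_x-(\lambda_*+1)\Vert f\Vert^2\Big)\ge0,
\end{equation}
and regard $b_S$ as a diagonal operator acting on $S$.

\begin{lemma}\label{lem:b}
The function $b_S$ has the following properties:
\begin{itemize}
\item[(i)] it is nondecreasing in $S$, and a hop inside $S$ changes it by at most $1$;
\item[(ii)] $\sum_{x\in S}\sigma_x^p\le C(b_S(\sigma)+|S|)$;
\item[(iii)] $\tr\rho\,e^{b_S}\le2^{|S|}$ for every regular state $\rho$.
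\end{itemize}
\end{lemma}

\begin{proof}
Item \emph{(i)} holds because every $f\in\mathcal F$ is nonnegative and $1$-Lipschitz.

For Item \emph{(ii)}, let $C_1=2^{d+1}(\lambda_*+1)$, $h_x=\lfloor(\sigma_x/C_1)^{1/(d+1)}\rfloor$ and $f(y)=\max_{x\in S}(h_x-|x-y|)_+$. Then $f\in\mathcal F$, $f(x)\ge h_x$ on $S$, and
\[
(\lambda_*+1)\Vert f\Vert^2\le(\lambda_*+1)2^d\sum_{x\in S}h_x^{d+2}\le\frac12\sum_{x\in S}h_x\sigma_x.
\]
Thus $\sum_{x\in S}h_x\sigma_x\le2b_S(\sigma)$. It remains to note that $\sigma_x^p\le C(h_x\sigma_x+1)$.

For Item \emph{(iii)}, it suffices to keep in \eqref{eq:b} one $f$ of least norm for each possible restriction $f|_S$. We bound $e^{b_S}$ by the sum of $\exp(N(f)-(\lambda_*+1)\Vert f\Vert^2)$ over these $f$. By \eqref{eq:regular}, the expectation is at most $(\sum_{j\ge0}e^{-j^2})^{|S|}\le2^{|S|}$.
\end{proof}

\subsection{Conjugation and homological equation}

We call $\chi_{\mathbf i}A_\gamma\chi_{\mathbf j}$ a \emph{block} of $A_\gamma$. The product of a block on $S$ and a block on $S'$ is a single block on $S\cup S'$, and it vanishes unless the two inner indices agree on $S\cap S'$. Hence $|A_\gamma B_{\gamma'}|\le|A_\gamma||B_{\gamma'}|$. Also, multiplication by a diagonal operator $\varphi$ acting on $S$ increases $|A_\gamma|$ at most by the factor $\Vert\varphi\Vert_\op$. When $S\cap S'\neq\varnothing$, we give $[A_\gamma,B_{\gamma'}]$ the label $(S\cup S',k+k')$. The commutator $[A_\gamma,D]$ keeps the label $\gamma$.

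The next lemma is the analogue, for the norm \eqref{eq:norm}, of the conjugation estimates in \cite{ADHH,GL,Gallone}.

\begin{lemma}\label{lem:conj}
Let $0<\delta\le\kappa$ and $8\Vert G\Vert_\kappa\le\delta$, and put $\Gamma_sA=e^{\ii sG}Ae^{-\ii sG}$. For $|s|\le1$,
\[
\Vert\Gamma_sA\Vert_{\kappa-\delta}\le2\Vert A\Vert_\kappa,\qquad\Vert\Gamma_sA-A\Vert_{\kappa-\delta}\le\frac8\delta\Vert G\Vert_\kappa\Vert A\Vert_\kappa.
\]
\end{lemma}

\begin{proof}
In the sum defining $\Vert[G,A]\Vert_{\kappa-\delta}$, the site $x$ lies in one of the two supports, say $S$. Summing over the other label gives a factor $|S|\le k$, and $ke^{-\delta k}\le1/(e\delta)$. Thus $\Vert[G,A]\Vert_{\kappa-\delta}\le\frac4{e\delta}\Vert G\Vert_\kappa\Vert A\Vert_\kappa$. Use this $j$ times with loss $\delta/j$. Since $j^j\le e^jj!$, the $j$-fold commutator has norm at most $j!\,(4\Vert G\Vert_\kappa/\delta)^j\Vert A\Vert_\kappa$. Summing the Lie series proves both bounds.
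\end{proof}

Let $\ell=\{x,y\}$, with $y=x$ for a site. The block $\chi_{\mathbf i}\hat K_\ell\chi_{\mathbf j}$ has norm at most $C2^{(j_x+j_y)/2}$. It vanishes unless $|\mathbf i-\mathbf j|_\infty\le1$ and $2^{j_x},2^{j_y}\le M+1$. Summing geometric series, we find for every $r\in\mathbb{N}_0$ that
\begin{equation}\label{eq:Kblocks}
\sum_{\mathbf i,\mathbf j:\ i_x=r\text{ or }j_x=r}\Vert\chi_{\mathbf i}\hat K_\ell\chi_{\mathbf j}\Vert_\op\le C\,2^{r/2}M^{1/2},\qquad|\hat K_\ell|\le CM.
\end{equation}
The same bounds hold for $\hat K^0_\ell$.

Put $\Pi_\gamma=\one[b_S\le n_*]$ if $k\le n_*$, and $\Pi_\gamma=0$ otherwise. The \emph{good part} $A^\gd$ of $A$ has the terms $A^\gd_\gamma=\Pi_\gamma A_\gamma\Pi_\gamma$, so that $|A^\gd_\gamma|\le|A_\gamma|$. The following lemma is the main estimate. Its first item replaces the factor $n_*M$, which the second bound in \eqref{eq:Kblocks} would give, by $M^2$.

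\begin{lemma}\label{lem:good}
Let $A$ be an extensive local operator.
\begin{itemize}
\item[(i)] For every label $\gamma$,
\begin{equation}\label{eq:termwise}
|[A^\gd_\gamma,D]|+\sum_{\ell:\,\ell\cap S\ne\varnothing}|[A^\gd_\gamma,\hat K^0_\ell]|\le CM^2|A_\gamma|.
\end{equation}
Consequently $\Vert[A^\gd,\hat H_0]\Vert_\kappa\le CM^2\Vert A\Vert_\kappa$ for $0\le\kappa\le4$.
\item[(ii)] For every regular state $\rho$,
\[
\Vert(A_\gamma-A_\gamma^\gd)\rho^{1/2}\Vert_\HS\le2e^{k-n_*/2}|A_\gamma|,\qquad
\Vert K_\ell\one[N_\ell>M]\rho^{1/2}\Vert_\HS\le Ce^{-cn_*}.
\]
The second bound also holds for $K^0_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:b}(ii), configurations in the range of $\Pi_\gamma$ satisfy $\sum_{x\in S}\sigma_x^p\le Cn_*$. Since $1\le p\le2$ and $|S|\le n_*$, they satisfy
\begin{equation}\label{eq:goodconf}
\sum_{x\in S}\sigma_x^2\le(Cn_*)^{2/p}\le CM^2,\qquad\sum_{x\in S}(\sigma_x+1)\le Cn_*.
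\end{equation}
The first inequality bounds $[A^\gd_\gamma,D]=[A^\gd_\gamma,\Pi_\gamma\sum_{x\in S}u(n_x)]$ as required.

Next let $B=\chi_{\mathbf i}A^\gd_\gamma\chi_{\mathbf j}$ be a nonzero block. Both of its boxes meet the range of $\Pi_\gamma$, so the second inequality in \eqref{eq:goodconf} gives $\sum_{x\in S}(2^{i_x}+2^{j_x})\le Cn_*$. If $x\in\ell\cap S$, the only blocks of $\hat K^0_\ell$ contributing to $B\hat K^0_\ell$ have left index $j_x$ at $x$. Those contributing to $\hat K^0_\ell B$ have right index $i_x$ at $x$. By \eqref{eq:Kblocks} and \eqref{eq:parameters},
\[
\sum_{\ell:\,\ell\cap S\ne\varnothing}|[B,\hat K^0_\ell]|\le CM^{1/2}\sum_{x\in S}\big(2^{i_x/2}+2^{j_x/2}\big)\Vert B\Vert_\op\le CM^{1/2}n_*\Vert B\Vert_\op\le CM^2\Vert B\Vert_\op.
\]
Summing over the blocks proves \eqref{eq:termwise}. The new labels are $(S\cup\ell,k+2)$, and $x\in S\cup\ell$ implies $\dist(x,S)\le1$. So passing to $\Vert\cdot\Vert_\kappa$ costs only a factor $(2d+1)e^{2\kappa}$.

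For Item \emph{(ii)}, suppose that $b_S(\sigma)\le n_*-k$. Then $k\le n_*$, and by Lemma \ref{lem:b}(i) every configuration within $k$ hops of $\sigma$ inside $S$ lies in the range of $\Pi_\gamma$. Hence $A_\gamma-A^\gd_\gamma$ annihilates $\sigma$. By Lemma \ref{lem:b}(iii), the remaining configurations have probability at most $2^ke^{k-n_*}$, which gives the first bound. Finally, Lemma \ref{lem:b}(ii)--(iii) give $\tr\rho\exp(cN_\ell^p)\le C$. Since $M^p=n_*$, this gives the second bound.
\end{proof}

If $Y(t)$ is unitary, multiplying a propagator on the left by $Y(t)$ changes its generator $A$ into
\[
Y\star A:=YAY^*+\ii\dot YY^*.
\]
For a $T$-periodic self-adjoint $Q$ with time average $\bar Q$, the homological equation is $\dot G=Q-\bar Q$. Its solution
\begin{equation}\label{eq:homological}
G(t)=\int_0^t\big(Q(s)-\bar Q\big)\,ds,\qquad\Vert G\Vert_\kappa\le\frac{4\pi}\omega\Vert Q\Vert_\kappa,
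\end{equation}
is self-adjoint and $T$-periodic, and vanishes on $T\mathbb{Z}$. If $Q=Q^\gd$, then $G=G^\gd$.

\begin{lemma}\label{lem:step}
Let $Z$ be time-independent and self-adjoint, let $G$ be given by \eqref{eq:homological}, and assume $8\Vert G\Vert_\kappa\le\delta\le\kappa$. Then $e^{\ii G}\star(\hat H_0+Z+Q)=\hat H_0+Z+\bar Q+P'$, where $P'$ is self-adjoint and $T$-periodic, and
\begin{equation}\label{eq:step}
\Vert P'\Vert_{\kappa-\delta}\le2\Vert[G,\hat H_0]\Vert_\kappa+\frac8\delta\Vert G\Vert_\kappa\big(\Vert Z\Vert_\kappa+3\Vert Q\Vert_\kappa\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\ii(\partial_te^{\ii G})e^{-\ii G}=-\int_0^1\Gamma_s\dot G\,ds$, the identity holds with
\[
P'=\int_0^1\Gamma_s\big(\ii[G,\hat H_0]\big)\,ds+(\Gamma_1-1)(Z+Q)-\int_0^1(\Gamma_s-1)(Q-\bar Q)\,ds.
\]
Lemma \ref{lem:conj} bounds each of the three terms.
\end{proof}

\subsection{Iterative result and consequences}

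\begin{lemma}\label{lem:iterative}
Let $\varepsilon_0$ be small enough, and put $\kappa_j=3-(j-1)/n_*$ for $1\le j\le n_*+1$. There are self-adjoint $T$-periodic operators $G^{(0)},\dots,G^{(n_*)}$ and $P^{(1)},\dots,P^{(n_*+1)}$, and a time-independent self-adjoint $Z$, with the following properties.
\begin{itemize}
\item[(i)] Each $G^{(j)}$ vanishes on $T\mathbb{Z}$, and for a constant $C_0$,
\[
\Vert P^{(j)}\Vert_{\kappa_j}\le C_0\varepsilon e^{1-j},\qquad\Vert Z\Vert_2\le2C_0\varepsilon\le1,\qquad\sum_{j=0}^{n_*}\Vert G^{(j)}\Vert_2\le1.
\]
\item[(ii)] Let $Y_j=e^{\ii G^{(j-1)}}\cdots e^{\ii G^{(0)}}$ and $Y=Y_{n_*+1}$. Let $B^{(j)}=P^{(j)}-(P^{(j)})^\gd$ for $j\le n_*$, and $B^{(n_*+1)}=P^{(n_*+1)}-(H_0-\hat H_0)$. Then
\begin{equation}\label{eq:Hstar}
Y\star H_*=H_0+Z,\qquad\text{where}\qquad H_*:=\hat H-\sum_{j=1}^{n_*+1}Y_j^*B^{(j)}Y_j.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
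In the preliminary step we take $Q=\hat V$, $Z=0$, $\kappa=4$ and $\delta=1$, and define $G^{(0)}$ by \eqref{eq:homological}. Here $\bar Q=0$. By \eqref{eq:Kblocks}, $\Vert Q\Vert_4\le CM$ and $\Vert G^{(0)}\Vert_4\le CM/\omega\le C\varepsilon$. The site terms of $G^{(0)}$ commute with $D$. For the bond terms we use $[D,a_x^*a_y]=Ua_x^*a_y(n_x-n_y+1)$ and $N_\ell\le M$. Together with \eqref{eq:Kblocks}, this gives $\Vert[G^{(0)},\hat H_0]\Vert_4\le CM^2/\omega$. By Lemma \ref{lem:step} and \eqref{eq:parameters},
\[
Y_1\star\hat H=\hat H_0+P^{(1)},\qquad\Vert P^{(1)}\Vert_3\le C_0\varepsilon.
\]
This defines $C_0$. We set $Z^{(1)}=0$.

Suppose that, for some $1\le j\le n_*$,
\begin{equation}\label{eq:induction}
Y_j\star\Big(\hat H-\sum_{i=1}^{j-1}Y_i^*B^{(i)}Y_i\Big)=\hat H_0+Z^{(j)}+P^{(j)},
\end{equation}
with $\Vert P^{(j)}\Vert_{\kappa_j}\le C_0\varepsilon e^{1-j}$ and $\Vert Z^{(j)}\Vert_{\kappa_j}\le C_0\varepsilon\sum_{i=1}^{j-1}e^{1-i}\le2C_0\varepsilon$. Let $Q=(P^{(j)})^\gd$ and $Z^{(j+1)}=Z^{(j)}+\bar Q$, and define $G^{(j)}$ by \eqref{eq:homological}. As in \cite{Gallone}, we take the same loss $\delta=1/n_*$ at every step. Since $n_*\le M^2\le\varepsilon\omega$,
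\[
\frac8\delta\Vert G^{(j)}\Vert_{\kappa_j}\le\frac{32\pi n_*}\omega C_0\varepsilon\le C\varepsilon^2\le1.
\]
Subtracting $Y_j^*B^{(j)}Y_j$ inside the bracket in \eqref{eq:induction} replaces $P^{(j)}$ by $Q$ on the right. Lemma \ref{lem:step} then yields \eqref{eq:induction} for $j+1$. Because $G^{(j)}$ equals its good part, Lemma \ref{lem:good}(i) and \eqref{eq:step} give
\[
\Vert P^{(j+1)}\Vert_{\kappa_{j+1}}\le\frac{4\pi}\omega\big(CM^2+40\,n_*C_0\varepsilon\big)\Vert P^{(j)}\Vert_{\kappa_j}\le C\varepsilon\Vert P^{(j)}\Vert_{\kappa_j}\le e^{-1}\Vert P^{(j)}\Vert_{\kappa_j}.
\]
The bound on $Z^{(j+1)}$ is immediate, so the induction closes.

Put $Z=Z^{(n_*+1)}$ and note that $\kappa_{n_*+1}=2$. The norms of the generators sum to at most $C\varepsilon$, which completes Item \emph{(i)}. Item \emph{(ii)} follows from \eqref{eq:induction} with $j=n_*+1$.
\end{proof}

We need two propagation estimates. The first is a consequence of the Lieb--Robinson bound. For a sum $B=\sum_\gamma B_\gamma$ of self-adjoint, possibly unbounded, terms acting on sets $S$, and for a state $\rho$, we write
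\[
[B]_\rho:=\sup_x\sum_{\gamma:\,x\in S}\Vert B_\gamma\rho^{1/2}\Vert_\HS.
\]
If $\rho\le R\rho'$, then $[B]_\rho\le R^{1/2}[B]_{\rho'}$.

\begin{lemma}\label{lem:LR}
Let $W$ be a product of propagators, the $i$-th of which runs for a time $t_i$ and is generated by $A_i$ or by $D+A_i$, with $A_i$ self-adjoint and extensive local. Put $\Xi=\sum_it_i\Vert A_i\Vert_2$. Then, for every bounded $O$ supported in $X$,
\[
\big|\tr\rho\,[B,W^*OW]\big|\le C_X(1+\Xi)^d\,\Vert O\Vert_\op\,[B]_\rho.
\]
\end{lemma}

\begin{proof}
Every label satisfies $|S|e^{\operatorname{diam}S}\le e^{2k}$. Hence the Lieb--Robinson bound, in the form of \cite[Appendix A]{HK}, gives
\[
\Vert[W^*OW,A]\Vert_\op\le\eta_S\Vert O\Vert_\op\Vert A\Vert_\op,\qquad\eta_S:=2|X|e^{2\Xi-\dist(X,S)},
\]
for every bounded $A$ supported in a set $S$. Its proof allows time-dependent generators, and the on-site operator $D$ is removed by passing to the interaction picture \cite[Section 3]{NSY}. By \cite{NSW}, such a commutator bound implies that there is an operator $O'$ acting trivially on $S$ with $\Vert W^*OW-O'\Vert_\op\le\eta_S\Vert O\Vert_\op$. We may also take $O'=0$, with error $\Vert O\Vert_\op$. Since $O'$ commutes with $B_\gamma$, the Cauchy--Schwarz inequality gives
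\[
\big|\tr\rho\,[B_\gamma,W^*OW]\big|\le2\min(1,\eta_S)\Vert O\Vert_\op\Vert B_\gamma\rho^{1/2}\Vert_\HS.
\]
Assign each $\gamma$ to a site of $S$ closest to $X$. The claim follows from $\sum_x\min(1,\eta_{\{x\}})\le C_X(1+\Xi)^d$.
\end{proof}

The second estimate is a rough bound on the occupations under the true dynamics. Bounds of this kind appear in \cite{SHOE,FLS,KVS}, and their use to truncate the dynamics follows \cite{KS,KVS}.

\begin{lemma}\label{lem:number}
Let $\rho\le R\rho'$, with $\rho'$ regular. Then, for all $x\in\Lambda$ and $t\ge0$,
\[
\tr\big(\UU(t)\rho\,\UU(t)^*e^{n_x/2}\big)\le Re^{C\langle t\rangle^d}.
\]
\end{lemma}

\begin{proof}
Let $\phi(r)=(1+e^r)^{-1}$, $f_s(y)=\phi(r_y)$ with $r_y=|y-x|-\mathsf v(t-s)$, and $F_s=N(f_s)$. Then
\[
\partial_se^{F_s}+\ii[H,e^{F_s}]=e^{F_s/2}\Big(\dot F_s+\ii e^{-F_s/2}He^{F_s/2}-\ii e^{F_s/2}He^{-F_s/2}\Big)e^{F_s/2}.
\]
The last two terms in the bracket form a hopping operator, with amplitude at most $C|f_s(y)-f_s(y')|$ on the bond $\{y,y'\}$. As $|\phi''|\le|\phi'|$, this operator is bounded above by $C\sum_y|\phi'(r_y)|n_y$. On the other hand $\dot F_s=-\mathsf v\sum_y|\phi'(r_y)|n_y$. For a large enough constant $\mathsf v$, the expectation of $e^{F_s}$ at time $s$ is therefore nonincreasing.

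We have $F_t\ge n_x/2$ and $F_0=\int_0^1N_{\{f_0>h\}}\,dh$. Indicator functions belong to $\mathcal F$, so H\"older's inequality and \eqref{eq:regular} give $\tr\rho'e^{F_0}\le\exp(\lambda_*\sum_yf_0(y))\le e^{C\langle t\rangle^d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $Z$ from Lemma \ref{lem:iterative}, which gives Item \emph{(i)}. By Lemma \ref{lem:Gibbs}(i), $\rho_\beta$ is $\lambda_0$-regular. Item \emph{(ii)} then follows from Lemma \ref{lem:b}(ii)--(iii) with $S=\{x\}$. Item \emph{(iii)} follows from Item \emph{(iv)}, applied to $\rho=\rho_\beta$ and to each term of $H_0$.

It remains to prove Item \emph{(iv)}. By \eqref{eq:Hstar} and $Y(0)=1$, the propagator of $H_*$ is $\UU_*(s)=Y(s)^*e^{-\ii H_\eff s}$. At $s=t\in T\mathbb{N}$ it equals $e^{-\ii H_\eff t}$. So we have to compare, at $s=t$, the states
\[
\rho(s)=\UU(s)\rho\,\UU(s)^*,\qquad\rho_*(s)=\UU_*(s)\rho\,\UU_*(s)^*.
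\]
Since $\rho_\beta$ commutes with $H_\eff$, we have $\rho_*(s)\le R\,Y(s)^*\rho_\beta Y(s)$. Put $Y_0=1$. By Lemma \ref{lem:Gibbs}(ii) and $\sum_j\Vert G^{(j)}\Vert_1\le1$,
\begin{equation}\label{eq:dominated}
\rho_j(s):=Y_j(s)\rho_*(s)Y_j(s)^*\ \text{ is at most $R$ times a regular state}
\end{equation}
for all $s$ and all $0\le j\le n_*+1$.

We compare both evolutions with a third one. Let $m=C_X(\langle t\rangle^d+n_*)\ge M$. If $C_X$ is large enough, Lemma \ref{lem:number} and the inequality $e^{N_S/(2|S|)}\le|S|^{-1}\sum_{x\in S}e^{n_x/2}$ give
\begin{equation}\label{eq:mtail}
\tr\rho(s)(1+N_S)^2\one[N_S>m]\le C_XRe^{-n_*}
\end{equation}
for $0\le s\le t$, where $S$ is $X$ or any $\ell$. By \eqref{eq:dominated} the same holds for $\rho_*(s)$. The observable $O$ commutes with $N_X$. Hence, at a cost $C_XRe^{-n_*}$, we may replace it by $O\one[N_X\le m]$ and assume $\Vert O\Vert_\op\le(1+m)^2$.

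Let $\UU^\flat(t,s)$ be the propagator of $H^\flat=D+\sum_\ell K_\ell\one[N_\ell\le m]$, and let $O^\flat(s)=\UU^\flat(t,s)^*O\,\UU^\flat(t,s)$. Differentiating $\tr\rho(s)O^\flat(s)$ and $\tr\rho_*(s)O^\flat(s)$, which agree at $s=0$, we get
\begin{equation}\label{eq:Duhamel}
\tr\big(\rho(t)-\rho_*(t)\big)O=\ii\int_0^t\Big(\tr\rho(s)[H-H^\flat,O^\flat(s)]-\tr\rho_*(s)[H_*-H^\flat,O^\flat(s)]\Big)ds.
\end{equation}
Define $B^{(0)}=H^\flat-\hat H=\sum_\ell K_\ell\one[M<N_\ell\le m]$. By \eqref{eq:Hstar},
\[
-\tr\rho_*(s)[H_*-H^\flat,O^\flat(s)]=\sum_{j=0}^{n_*+1}\tr\rho_j(s)\big[B^{(j)},Y_jO^\flat(s)Y_j^*\big].
\]
Each operator $Y_jO^\flat(s)Y_j^*$ has the form required in Lemma \ref{lem:LR}. By \eqref{eq:Kblocks} with $m$ in place of $M$, we can take $\Xi\le Cm\langle t\rangle$.

Now \eqref{eq:mtail} gives $[H-H^\flat]_{\rho(s)}\le C_XR^{1/2}e^{-n_*/2}$. Moreover \eqref{eq:dominated}, Lemma \ref{lem:good}(ii) and Lemma \ref{lem:iterative}(i) give
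\[
\sum_{j=0}^{n_*+1}[B^{(j)}]_{\rho_j(s)}\le R^{1/2}\Big(Ce^{-cn_*}+2e^{-n_*/2}\sum_{j=1}^{n_*}\Vert P^{(j)}\Vert_1+\Vert P^{(n_*+1)}\Vert_0\Big)\le CR^{1/2}e^{-cn_*}.
\]
By Lemma \ref{lem:LR}, the modulus of \eqref{eq:Duhamel} is at most $C_XR\,\langle t\rangle\,m^2(m\langle t\rangle)^de^{-cn_*}$. Finally $m\le C_Xn_*\langle t\rangle^d$ and $n_*\ge\frac12(\varepsilon\omega)^\alpha$. The resulting power of $\langle t\rangle$ is $d^2+3d+1\le(d+2)^2$, and the powers of $n_*$ are absorbed by decreasing $c$. This proves \eqref{eq:effective}.
\end{proof}

\section{Optimality of the exponent}

In this section $J_{xy}=J>0$, $\beta_0=\beta$ and $\langle\cdot\rangle=\tr\rho^0(\cdot)$. The state $\rho^0$ is regular by Lemma \ref{lem:Gibbs} with $Z=0$. We put
\[
I_q=\one[n_0=q],\qquad\mathsf P_q=\langle I_q\rangle,\qquad\omega_q=Uq^2/8.
\]

\begin{lemma}\label{lem:pile}
There is $q_0$, independent of $L$, such that for $q_0\le q\le L^{d+1}$
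\[
\mathsf P_q\ge e^{-Cq^p\log q},\qquad\Sigma_{I_q}(\omega_q)\ge\mathsf P_q^2.
\]
\end{lemma}

\begin{proof}
Let $r=\lceil q^{1/(d+1)}\rceil\le L$ and $\Delta=\mathbb{Z}^d\cap[-r,r]^d$. Write $H_0=H_\Delta+H_{\Delta^c}+K_\partial$, where $K_\partial$ contains the bonds leaving $\Delta$. In the configuration basis, the off-diagonal entries of the three summands are nonpositive, and $K_\partial$ has zero diagonal. By the Trotter formula, $e^{-\beta H_0}\ge e^{-\beta H_\Delta}\otimes e^{-\beta H_{\Delta^c}}\ge0$ entry by entry. On the other hand, the Peierls--Bogoliubov inequality gives
\[
\tr e^{-\beta H_0}\le e^{-\beta\langle K_\partial\rangle}\tr e^{-\beta H_\Delta}\tr e^{-\beta H_{\Delta^c}}\le e^{C|\Delta|}\tr e^{-\beta H_{\Delta^c}}.
\]
Here we used $\langle n_x\rangle\le C$ and $H_\Delta\ge\sum_{x\in\Delta}(u(n_x)-Cn_x)$. Let $\sigma$ be the configuration on $\Delta$ with $q$ bosons at the origin and none elsewhere. We conclude that
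\[
\mathsf P_q\ge e^{-C|\Delta|}\langle\sigma|e^{-\beta H_\Delta}|\sigma\rangle.
\]

Let $\sigma'$ consist of $q$ bosons spread as evenly as possible over $\Delta$, and let $s=q^{-2}\le\beta/2$. Positivity of the entries gives
\[
\langle\sigma|e^{-\beta H_\Delta}|\sigma\rangle\ge\langle\sigma|e^{-sH_\Delta}|\sigma'\rangle^2\,\langle\sigma'|e^{-(\beta-2s)H_\Delta}|\sigma'\rangle.
\]
We have $\langle\sigma'|H_\Delta|\sigma'\rangle\le Cq\lceil q/|\Delta|\rceil\le Cq^p$, so the last factor is at least $e^{-Cq^p}$ by Jensen's inequality. One can go from $\sigma'$ to $\sigma$ in $k\le dqr\le Cq^p$ hops, each with a matrix element of modulus at least $J$. Also $D\le Cq^2$ in the sector with $q$ bosons. Keeping this single path in the Dyson series, we find
\[
\langle\sigma|e^{-sH_\Delta}|\sigma'\rangle\ge e^{-Cq^2s}\frac{(sJ)^k}{k!}\ge e^{-Cq^p\log q}.
\]
Since $|\Delta|\le Cq$, the first bound follows.

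For the second bound, let $K$ be the sum of the hopping terms at the origin, and let $A=|0\rangle\langle q|$ act at the origin. Since $K$ changes $n_0$, we have $A^*KA=I_qKI_q=0$. Hence
\[
A^*[H_0,A]=-u(q)I_q-I_qK=-u(q)I_q+I_q[H_0,I_q].
\]
We apply \eqref{eq:EEB}, with $\langle A^*A\rangle=\mathsf P_q$ and $\langle AA^*\rangle\le1$. Using the first bound and $p<2$, we get for large $q$
\[
\int E\,d\nu_{I_q}(E)=\langle I_q[H_0,I_q]\rangle\ge\mathsf P_q\Big(u(q)-\frac1\beta\log\frac1{\mathsf P_q}\Big)\ge2\omega_q\mathsf P_q.
\]
The measure $\nu_{I_q}$ has mass $\mathsf P_q$. Its second moment is $\Vert[K,I_q](\rho^0)^{1/2}\Vert_\HS^2\le C$, by regularity. Therefore
\[
\omega_q\mathsf P_q\le\int_{E\ge\omega_q}E\,d\nu_{I_q}(E)\le C\,\Sigma_{I_q}(\omega_q)^{1/2},
\]
which proves the claim once $\omega_q\ge C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Item \emph{(i)} follows from Lemma \ref{lem:pile} and from Lemma \ref{lem:b}(ii)--(iii) with $S=\{0\}$. For the other two items we use that $\mathsf s(A):=\Sigma_A(\omega)^{1/2}$ is a seminorm, and that
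\begin{equation}\label{eq:seminorm}
\mathsf s(A)\le\Vert A(\rho^0)^{1/2}\Vert_\HS,\qquad\mathsf s(A)\le\omega^{-1}\mathsf s([H_0,A]).
\end{equation}

For Item \emph{(ii)}, fix a small $\varepsilon$ and define $n_*$ and $M$ by \eqref{eq:parameters}. Let $A_0=\hat A$ and $A_{j+1}=\omega^{-1}[\hat H_0,A_j^\gd]$, and put $w_j=\sum_\gamma e^k|(A_j)_\gamma|$. By \eqref{eq:Kblocks} and \eqref{eq:termwise}, $w_0\le CM$ and $w_{j+1}\le C\varepsilon w_j\le w_j/e$. By \eqref{eq:seminorm} and Lemma \ref{lem:good}(ii), we have $\mathsf s(A-A_0)\le Ce^{-cn_*}$ and
\begin{equation}\label{eq:recursion}
\mathsf s(A_j)\le2e^{-n_*/2}w_j+\mathsf s(A_{j+1})+\omega^{-1}\mathsf s\big([H_0-\hat H_0,A_j^\gd]\big).
\end{equation}

To bound the last term, take a term $B$ of $A_j^\gd$ with label $(S,k)$ and a bond $\ell$ meeting $S$, and let $S'=S\cup\ell$. The commutator $[K^0_\ell\one[N_\ell>M],B]$ commutes with $N_{S'}$ and is bounded by $C(1+N_{S'})|B|$. By Lemma \ref{lem:b}(i)--(ii), $N_\ell>M$ implies $b_{S'}\ge cn_*-2$. So the commutator annihilates every configuration with $b_{S'}<cn_*-2-k$. Also $N_{S'}\le C(b_{S'}+k)$, and hence
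\[
(1+N_{S'})^2\,\one[b_{S'}\ge cn_*-2-k]\le Ck^2e^{(k-cn_*)/2}e^{b_{S'}}.
\]
We apply Lemma \ref{lem:b}(iii), take the square root, and sum over the at most $2dk$ bonds $\ell$. As $k^22^{k/2}e^{k/4}\le Ce^k$, the last term of \eqref{eq:recursion} is at most $Ce^{-cn_*}w_j$. Summing \eqref{eq:recursion} over $j<n_*$ and using $\mathsf s(A_{n_*})\le w_{n_*}$, we obtain $\mathsf s(A)\le CMe^{-cn_*}\le Ce^{-c\omega^\alpha}$.

For Item \emph{(iii)}, write $A=\sum_qv(q)I_q$. Fix $q_0\le q\le L^{d+1}$ and condition on all the coefficients except $v(q)$. By the triangle inequality, the values of $v(q)$ for which
\[
\Sigma_A(\omega_q)^{1/2}<q^{-2}\,\Sigma_{I_q}(\omega_q)^{1/2}
\]
form a set of diameter at most $2q^{-2}$. This event therefore has probability at most $q^{-2}$. After increasing $q_0$, none of these events occurs with probability at least $0.99$. Given $\omega_0\le\omega\le cL^{2d+2}$, let $q=\lceil(8\omega/U)^{1/2}\rceil$. For suitable $\omega_0$ and $c$ this lies in $[q_0,L^{d+1}]$. Lemma \ref{lem:pile} then gives
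\[
\Sigma_A(\omega)\ge\Sigma_A(\omega_q)\ge q^{-4}\mathsf P_q^2\ge e^{-C\omega^\alpha\log\omega}.\qedhere
\]
\end{proof}

\end{document}
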